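\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Tn}{\mathbb{T}^n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dx}{\,dx}
\newcommand{\dy}{\,dy}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cp}{Cap}

\begin{document}

\title[Inverse mean curvature flow in periodic and random media]{Homogenization and large-time behavior of the inverse mean curvature flow in periodic and random media}
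\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the weak inverse mean curvature flow in $\Rn$, $n\geq2$, with a periodic or stationary ergodic Riemannian metric that is uniformly equivalent to the Euclidean one. We prove that the flow homogenizes: the arrival times converge uniformly in the whole space to those of the anisotropic inverse mean curvature flow of a deterministic norm. No mixing condition, smallness of the oscillation or bound on the curvature is assumed. We also show that at large times the rescaled front converges in the Hausdorff distance to the Wulff shape of this norm, at an algebraic rate if the metric is periodic.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the inverse mean curvature flow in $\Rn$, $n\geq 2$, equipped with a periodic or random Riemannian metric $g$. We determine the motion that is seen on scales much larger than the scale of the medium, and the shape of the front as $t\to\infty$.

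Let $K\subset\Rn$ be the closure of a bounded smooth domain. The flow moves $\partial K$ outward with normal velocity $1/H$, where $H$ is the mean curvature with respect to $g$. The time $u(x)$ at which the front reaches $x$ formally satisfies
\begin{equation}\label{imcf}
\left\{
\begin{aligned}
\dv_g\Big(\frac{\nabla_g u}{|\nabla_g u|_g}\Big)&=|\nabla_g u|_g &&\text{in }\Rn\setminus K,\\
u&=0&&\text{on }K,\\
u(x)&\to\infty&&\text{as }|x|\to\infty.
\end{aligned}
\right.
\end{equation}
A classical solution breaks down when $H$ vanishes, and in a rapidly oscillating metric it usually cannot even start. We therefore use the weak solutions of Huisken and Ilmanen \cite{HI}, whose fronts $\partial\{u<t\}$ jump over a region whenever this does not increase their area.

We assume that $g=(g_{ij}(x))$ is smooth and that, for some $\Lambda\geq1$,
\begin{equation}\label{ellipticity}
\Lambda^{-1}|\xi|^2\leq g_{ij}(x)\xi_i\xi_j\leq\Lambda|\xi|^2\quad\text{for all }x,\xi\in\Rn.
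\end{equation}
No uniform bound on the derivatives of $g$ is required. To have an averaging effect, we assume that
\begin{equation}\label{media}
g\text{ is $\mathbb Z^n$-periodic, or $g$ is stationary and ergodic.}
\end{equation}
The second alternative means that $g(x,\omega)=G(\tau_x\omega)$, where $(\tau_x)_{x\in\Rn}$ is a jointly measurable, measure preserving and ergodic action of $\Rn$ on a probability space. The metric enters the weak formulation only through the area density
\begin{equation}\label{density}
a(x,p):=\big(\det g(x)\,g^{ij}(x)p_ip_j\big)^{1/2}.
\end{equation}
We write $u^\e$ for the weak solution of \eqref{imcf} in the metric $(g_{ij}(x/\e))$, with the same set $K$.

The large-time behavior of the flow is well understood when the ambient geometry converges at infinity. Gerhardt \cite{Ge} and Urbas \cite{Ur} proved that star-shaped mean convex hypersurfaces of the Euclidean space become round. Huisken and Ilmanen \cite[Lemma~7.1]{HI} obtained the corresponding blow-down result for weak solutions on asymptotically flat manifolds, and Benatti, Fogagnolo and Mazzieri \cite{BFM} treated asymptotically conical ones. For a density that does not depend on $x$, the anisotropic flow was studied by Xia \cite{Xia}, and weak solutions were constructed in \cite{DGX} for smooth norms and in \cite{CMS} for crystalline ones. Gao, Wei and Zhou \cite{GWZ} showed that for a smooth elliptic norm the weak solution is asymptotic to an expanding Wulff shape, using the strong maximum principle for smooth flows. On more general manifolds there are existence theorems and growth estimates \cite{MRS,Xu,BMRSX}, partly based on the $p$-harmonic approximation of Moser \cite{Mo}, and there is a theory of $BV$ solutions for continuous metrics \cite{FGP}. These results do not identify a limit when the metric keeps oscillating. As far as we know, neither the homogenization nor the limit shape of \eqref{imcf} has been obtained before, even for a periodic metric in the plane.

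The homogenization of curvature dependent motions has mostly been studied for the forced mean curvature flow. Lions and Souganidis \cite{LS} proved periodic homogenization under a coercivity condition that yields Lipschitz estimates. Caffarelli and Monneau \cite{CM} showed that homogenization can fail without such a condition when $n\geq3$. In random media, the results of Armstrong and Cardaliaguet \cite{AC}, Feldman \cite{Fe}, and Fischer and Ingmanns \cite{FI} rely on a finite range of dependence. It is pointed out in \cite{FI} that no result for curvature driven motions is available under general ergodicity assumptions. We prove such a result for the law $V=1/H$; our method does not apply to the forced mean curvature flow.

The area functional $\int a(x/\e,Df)\dx$ is known to homogenize to $\int\phi(Df)$, where $\phi$ is a deterministic norm; see \cite{CL,CT} for periodic media and \cite{DM,CDSZ} for random integral functionals. In the periodic case $\phi$ is the stable norm
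\begin{equation}\label{cell}
\phi(p)=\inf_{\chi\in C^\infty(\Tn)}\int_{\Tn}a(y,p+D\chi)\dy .
\end{equation}
We denote the dual norm and the Wulff shape by
\[
\rho(x):=\max\{x\cdot p:\phi(p)\leq1\},\qquad W:=\{\rho\leq1\}.
\]
The natural candidate for the limit of $u^\e$ is the solution of the anisotropic flow
\begin{equation}\label{limit}
\left\{
\begin{aligned}
\dv z&=\phi(D\bar u),\quad z\in\partial\phi(D\bar u)&&\text{in }\Rn\setminus K,\\
\bar u&=0&&\text{on }K,\\
\bar u(x)&\to\infty&&\text{as }|x|\to\infty.
\end{aligned}
\right.
\end{equation}

There are two obstacles. The known gradient estimates for $u^\e$ degenerate as $\e\to0$, so a limit is at first only a $BV$ function, possibly with jumps. Moreover, $\phi$ need not be differentiable even when $g$ is smooth and periodic \cite{CGN}, so we cannot use smooth flows or a strong maximum principle in the limit.

We study large times through a rescaling that homogenizes the medium and at the same time collapses $K$ to a point source. This technique was used for the Hele-Shaw and Stefan problems by Po\v z\'ar \cite{P} and by Po\v z\'ar and Vu \cite{PV}. Here the strength of the source is the capacity
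\begin{equation}\label{capacity}
\Cp_a(K):=\inf\Big\{\int a(x,Df)\dx: f\text{ Lipschitz with compact support},\ f=1\text{ on }K\Big\},
\end{equation}
which is the least area needed to enclose $K$. We identify the limit by two opposite inequalities for $e^{-u}$. The Wulff inequality bounds its distribution function from above, and the conservation of a flux bounds its integral over each dilate of $W$ from below. Only the self-similar solution satisfies both.

For a fixed set $K$ and $\e\to0$, we introduce a family of integral inequalities that survives the passage to the limit. We prove a comparison principle for them by doubling the variables, as in the work of Kruzhkov \cite{Kr}; see \cite{ACM} for this method in equations of total variation type. Continuity of the limit is then deduced from the comparison principle.

Our main results are the following two theorems. In the random case they hold outside a single null set, which does not depend on $K$.

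\begin{theorem}\label{th:homogenization}
Assume \eqref{ellipticity} and \eqref{media}, and let $K$ be the closure of a bounded smooth domain. Then
\[
u^\e\to\bar u\quad\text{uniformly in }\Rn\text{ as }\e\to0,
\]
where $\bar u$ is the unique solution of \eqref{limit} in the sense of Definition~\ref{def:calibrated}. The function $\bar u$ is H\"older continuous with exponent $1/2$ and satisfies the variational principle \eqref{variational limit} of Huisken and Ilmanen. It coincides with the locally Lipschitz weak solution of \eqref{limit} whenever the latter exists. For all but countably many $t>0$, the fronts $\partial\{u^\e<t\}$ converge to $\partial\{\bar u<t\}$ in the Hausdorff distance.
\end{theorem}

\begin{theorem}\label{th:shape}
Under the same assumptions, the weak solution $u$ of \eqref{imcf} satisfies
\begin{equation}\label{expansion}
u(x)=(n-1)\log\rho(x)+\log\frac{n|W|}{\Cp_a(K)}+o(1)\quad\text{as }|x|\to\infty.
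\end{equation}
In particular, $e^{-t/(n-1)}\partial\{u<t\}$ converges to $\big(\Cp_a(K)/(n|W|)\big)^{1/(n-1)}\partial W$ in the Hausdorff distance as $t\to\infty$. If $g$ is periodic, the error in \eqref{expansion} is $O(|x|^{-1/(2n+2)})$.
\end{theorem}

We do not claim that the exponent $1/(2n+2)$ is optimal. A rate in random media would require quantitative versions of Lemma~\ref{le:limits} under a mixing condition, which we do not prove.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains the notion of weak solutions, estimates that depend only on the ellipticity, the effective norm and the limit problem. In Section~\ref{sec:blowdown} we prove the convergence of the rescaled solutions, and in Section~\ref{sec:rate} the rate in periodic media. Together they give Theorem~\ref{th:shape}. Theorem~\ref{th:homogenization} is proved in Section~\ref{sec:homogenization}.

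\subsection*{Notation}
Gradients, balls, distances and volumes are Euclidean. We set $n':=n/(n-1)$, $s_+:=\max(s,0)$, $W_R:=RW$ and $a^\e(x,p):=a(x/\e,p)$. Integrals without a domain are taken over the whole space. We fix a smooth even mollifier $J$ that is positive in $B_1$ and zero elsewhere, and write $J_\delta:=\delta^{-n}J(\cdot/\delta)$ and $f_\delta:=J_\delta*f$. For a vector measure $\nu$ we write $\phi(\nu):=\phi(d\nu/d|\nu|)\,|\nu|$.

We recall that $\phi(D\rho)=1$ and $x\cdot D\rho=\rho$ a.e. We use the Wulff inequality \cite[Chapter~20]{Ma} in the form
\begin{equation}\label{wulff}
\int\phi(Df)\geq n|W|^{1/n}\|f\|_{L^{n'}}\quad\text{for }f\in BV(\Rn)\text{ with compact support}.
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notion of solutions}
A \emph{density} is a Borel function $a(x,p)$ that is a norm in $p$ and satisfies
\begin{equation}\label{bounds a}
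\alpha|p|\leq a(x,p)\leq\beta|p|
\end{equation}
with fixed constants $0<\alpha\leq\beta$. By \eqref{ellipticity}, the function \eqref{density} is a density. An \emph{initial set} is a compact set with nonempty interior. We call it \emph{smooth} if it is the closure of a bounded smooth domain. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $n,\alpha,\beta$.

\begin{definition}[cf. {\cite{HI}}]\label{def:weak}
A locally Lipschitz function $u:\Rn\to[0,\infty)$ is a \emph{weak solution} for $(a,K)$ if $u=0$ on $K$, $u(x)\to\infty$ as $|x|\to\infty$, and
\begin{equation}\label{variational}
\int\big[a(x,Dv)-a(x,Du)+(v-u)\,a(x,Du)\big]\dx\geq0
\end{equation}
for every locally Lipschitz $v$ such that $v-u$ has compact support in $\Rn\setminus K$.
\end{definition}

\begin{theorem}[cf. {\cite[Theorem~1.2]{Xu}, \cite[Theorem~2.2]{HI}}]\label{th:existence}
Let $a$ be given by \eqref{density} for a smooth metric satisfying \eqref{ellipticity}. For every smooth initial set there is a unique weak solution. If $u$ and $v$ are the solutions for smooth initial sets $K\subset K'$, respectively, then $v\leq u$.
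\end{theorem}

The theorem of Xu applies to complete connected manifolds of infinite volume whose isoperimetric profile $I$ satisfies $I(s)\to\infty$ as $s\to\infty$ and $\int_0^1ds/I(s)<\infty$. In our case $I(s)\geq c(n,\Lambda)s^{1/n'}$. The solutions in \cite{HI,Xu} are negative in the interior of $K$, and we take their positive parts. Theorem~\ref{th:existence} is the only place where the smoothness of $g$ is used.

If $u$ is a weak solution for $(a,K)$ and $\lambda>0$, then $u(\lambda\,\cdot)$ is a weak solution for $(a^{1/\lambda},\lambda^{-1}K)$, and
\begin{equation}\label{scaling}
\Cp_{a^{1/\lambda}}(\lambda^{-1}K)=\lambda^{1-n}\Cp_a(K).
\end{equation}

In the rest of this subsection and in the next one, $a$ is any density, $K$ is any initial set and $u$ is a weak solution for $(a,K)$. Let $\mathcal T$ be the space of compactly supported Lipschitz functions that vanish on $K$. Vector fields like the one in the next lemma are familiar from the constructions in \cite{HI,CMS}. We obtain it directly from the definition.

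\begin{lemma}[Calibration]\label{le:calibration}
There is $z\in L^\infty(\Rn;\Rn)$ with $z=0$ on $K$ such that, for a.e.\ $x$, we have $z\cdot Du=a(x,Du)$ and $z\cdot q\leq a(x,q)$ for all $q\in\Rn$. Moreover,
\begin{equation}\label{equation}
\int\big[z\cdot D\psi+\psi\,a(x,Du)\big]\dx=0\quad\text{for all }\psi\in\mathcal T.
\end{equation}
\end{lemma}

\begin{proof}
Let $a'(x,p;q)$ be the one-sided derivative of $a(x,\cdot)$ at $p$ in the direction $q$. The functional $N(Y):=\int_{\Rn\setminus K}a'(x,Du;Y)\dx$ is sublinear on $L^1(\Rn\setminus K;\Rn)$, and $|N(Y)|\leq\beta\|Y\|_{L^1}$. Let $\psi$ be Lipschitz with compact support in $\Rn\setminus K$. Taking $v=u+s\psi$ in \eqref{variational} and letting $s\downarrow0$, we get $-\int\psi\,a(x,Du)\leq N(D\psi)$.

The left-hand side is a linear function of $D\psi$. By the Hahn--Banach theorem there is a bounded field $z$ on $\Rn\setminus K$ that satisfies \eqref{equation} for these $\psi$, with $\int z\cdot Y\leq N(Y)$ for all $Y$. Hence $z\cdot q\leq a'(x,Du;q)\leq a(x,q)$ for a.e.\ $x$ and all $q$. The choices $q=\pm Du$ give $z\cdot Du=a(x,Du)$. We set $z=0$ on $K$, where $Du=0$ a.e. A general $\psi\in\mathcal T$ is the limit in $W^{1,1}$ of the functions $\operatorname{sign}(\psi)(|\psi|-\delta)_+$, which are supported in $\Rn\setminus K$.
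\end{proof}

Note that $|z|\leq\beta$. Suppose that $H(s,x)$ is of class $C^1$, or is a product $h(s)\eta(x)$ of Lipschitz functions, and that $H(u(\cdot),\cdot)\in\mathcal T$. Then \eqref{equation} gives
\begin{equation}\label{identity}
\int\big[(H+H_s)(u,x)\,a(x,Du)+z\cdot D_xH(u,x)\big]\dx=0.
\end{equation}
We associate with $u$ the quantities
\begin{equation}\label{w}
Q:=\Cp_a(K)>0,\qquad w:=Q^{-1}e^{-u},\qquad\sigma:=wz.
\end{equation}
The second formula below is the exponential growth of area of \cite{HI}.

\begin{lemma}[Flux and area]\label{le:flux}
If $f$ is Lipschitz with compact support and equals a constant $f_K$ on $K$, then
\begin{equation}\label{flux}
-\int\sigma\cdot Df\dx=f_K .
\end{equation}
Moreover, for $0\leq s<t$,
\begin{equation}\label{area}
\int_{\{s<u<t\}}a(x,Du)\dx=Q(e^t-e^s).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{identity} with $H=e^{-s}\psi(x)$, we have $\int e^{-u}z\cdot D\psi=0$ for $\psi\in\mathcal T$. Hence there is a number $Q'$ such that $-\int e^{-u}z\cdot Df=Q'f_K$ for all $f$ as in the statement. The choice $f=(e^t-\max(e^u,e^s))_+$ gives \eqref{area} with $Q'$ in place of $Q$.

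If $f_K=1$, then $Q'\leq\int a(x,Df)$, and so $Q'\leq Q$. Using $f=(1-u/\tau)_+$ in \eqref{capacity}, we find $Q\leq Q'(e^\tau-1)/\tau$. Letting $\tau\to0$ gives $Q=Q'$.
\end{proof}

\subsection{Estimates depending only on the ellipticity}
The following density estimates take the place of a gradient bound.

\begin{lemma}\label{le:density}
Let $x\in\Rn$, $t\in\R$ and $r>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $u(x)>t$, then $|\{u>t\}\cap B_r(x)|\geq cr^n$.
\item If $u(x)<t$, $B_r(x)\cap K=\emptyset$ and $u\geq t-M$ in $B_r(x)$, then $|\{u<t\}\cap B_r(x)|\geq ce^{-nM}r^n$.
\item If $K$ is smooth, $u(x)<t\leq T$ and $r\leq1$, then $|\{u<t\}\cap B_r(x)|\geq c_{K,T}\,r^n$, where $c_{K,T}>0$ depends only on $n,\alpha,\beta,K,T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $t\geq0$. Let $h(s)=\min(1,(s-t)_+/\delta)$ and $f=h(u)$, and let $\eta\geq0$ be Lipschitz with compact support. Since $h+h'\geq h'\geq0$, \eqref{identity} gives $\alpha\int\eta|Df|\leq\beta\int f|D\eta|$. By the Sobolev inequality,
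\begin{equation}\label{reverse}
\|\eta f\|_{L^{n'}}\leq C\int f|D\eta|\dx .
\end{equation}
Letting $\delta\to0$, we get the same inequality for $f=\one_{\{u>t\}}$. The function $m(r):=|\{u>t\}\cap B_r(x)|$ is locally Lipschitz, and positive for $r>0$. Letting $\eta$ approach $\one_{B_r(x)}$, we find $m^{1/n'}\leq Cm'$ a.e. Thus $(m^{1/n})'\geq c$, and (i) follows.

(ii) Let $f=\min(1,(t-u)_+/\delta)$, and let $\eta\geq0$ be supported in $B_r(x)$. By \eqref{flux} applied to $\eta f$,
\[
\int\eta\,w\,a(y,Df)\dy=\int f\sigma\cdot D\eta\dy\leq\beta\int fw|D\eta|\dy .
\]
On $\{f>0\}\cap B_r(x)$ we have $e^{-t}\leq Qw\leq e^{M-t}$. Hence \eqref{reverse} holds with $Ce^M$ in place of $C$, and we conclude as in (i).

(iii) If $B_{r/2}(x)\cap K=\emptyset$, apply (ii) with $M=T$. Otherwise $|K\cap B_r(x)|\geq c_Kr^n$ because $K$ is smooth, and $K\subset\{u<t\}$.
\end{proof}

Next we show that $w$ is comparable to $|x|^{1-n}$. Growth estimates of this kind on manifolds are proved in \cite{MRS,BMRSX}. We include a proof that covers all densities.

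\begin{lemma}\label{le:growth}
Let $K\subset B_d$. For all $R>0$ and $x\in\Rn$,
\begin{gather}
\int_{B_R}|Du|\dx\leq CR^{n-1},\label{BV}\\
c\,(d+|x|)^{1-n}\leq w(x)\leq C\dist(x,K)^{1-n}.\label{two-sided}
\end{gather}
In particular, with a constant $C_K$ depending only on $n,\alpha,\beta,K$,
\begin{equation}\label{log growth}
|u(x)-(n-1)\log(1+|x|)|\leq C_K.
\end{equation}
\end{lemma}

\begin{proof}
Take $H=\min(1,s/\delta)\eta(x)$ in \eqref{identity}, with $\eta\geq0$. Dropping the nonnegative term $H_s$ and letting $\delta\to0$, we get $\int\eta\,a(x,Du)\leq\beta\int|D\eta|$. This gives \eqref{BV}.

For the upper bound, we first apply the Sobolev inequality to $\min(1,(t+1-u)_+)$. By \eqref{area}, $|\{u\leq t\}|^{1/n'}\leq CQe^t$ for $t\geq0$. That is, $|\{w\geq k\}|\leq Ck^{-n'}$ for all $k>0$. Fix $q_0\in(1,n')$. Integrating the distribution function, we obtain
\begin{equation}\label{start}
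\Big(r^{-n}\int_{B_r(x)}w^{q_0}\Big)^{1/q_0}\leq Cr^{1-n}\quad\text{for all }r>0.
\end{equation}
Now let $r=\dist(x,K)>0$ and $q\geq q_0$, and let $\eta\geq0$ be supported in $B_r(x)$. With $H=e^{-qs}\eta$, \eqref{identity} gives $(q-1)\int\eta w^qa(\cdot,Du)\leq\beta\int w^q|D\eta|$. Since $|Dw^q|=qw^q|Du|$, it follows that
\[
\|\eta w^q\|_{L^{n'}}\leq C\int w^q|D\eta|,
\]
with $C$ independent of $q$. We perform Moser's iteration. Let $q_j=q_0(n')^j$, $r_j=(\frac12+2^{-j-2})r$ and $N_j=(r^{-n}\int_{B_{r_j}(x)}w^{q_j})^{1/q_j}$. Then $N_{j+1}\leq(C2^j)^{1/q_j}N_j$. Hence $w(x)\leq CN_0\leq Cr^{1-n}$ by \eqref{start}.

For the lower bound, let $R=2d+|x|$. Apply \eqref{flux} to a cut-off function between $B_R$ and $B_{2R}$. This gives $\int_{B_{2R}\setminus B_R}w\geq R/\beta$. Since $w\leq CR^{1-n}$ on this annulus, there is $c_1>0$ such that
\[
|\{w>c_1R^{1-n}\}\cap B_{2R}|\geq cR^n.
\]
Define $t_0$ by $Q^{-1}e^{-t_0}=c_1R^{1-n}$. If $t_0<t<u(x)$, then both $\{u<t\}$ and $\{u>t\}$ have measure at least $cR^n$ in $B_{2R}$, the second by Lemma~\ref{le:density}(i). The relative isoperimetric inequality, the coarea formula and \eqref{BV} yield
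\[
(u(x)-t_0)_+R^{n-1}\leq C\int_{B_{2R}}|Du|\leq CR^{n-1}.
\]
Thus $u(x)\leq t_0+C$, which is the lower bound.

Finally, $Q$ lies between $\alpha$ and $\beta$ times the Euclidean capacity of $K$. So \eqref{log growth} follows from \eqref{two-sided} and $u\geq0$.
\end{proof}

\begin{lemma}\label{le:uniform}
Let $u_j$ be weak solutions for $(a_j,K_j)$ and let $c_j\in\R$. Suppose that $u_j+c_j$ converges a.e.\ in an open set $O$ to a continuous function $U$. Assume that one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item every compact subset of $O$ is disjoint from $K_j$ for large $j$, and $u_j+c_j$ is uniformly bounded on it;
\item $c_j=0$, and $K_j=K$ is a fixed smooth initial set.
\end{enumerate}
Then the convergence is locally uniform in $O$.
\end{lemma}

\begin{proof}
Let $x_j\to x\in O$ and $\delta>0$. Choose $r\leq1$ such that $B_{2r}(x)\Subset O$ and $|U-U(x)|<\delta$ in $B_{2r}(x)$. Suppose that $|u_j(x_j)+c_j-U(x)|>2\delta$ for infinitely many $j$. By Lemma~\ref{le:density}, for these $j$ we have $|u_j+c_j-U(x)|>2\delta$ on a subset of $B_r(x_j)$ whose measure is bounded below. This contradicts the convergence in measure on $B_{2r}(x)$.
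\end{proof}

\subsection{The effective norm}
The assumption \eqref{media} enters the qualitative results only through the following property.

\begin{definition}\label{def:homogenizes}
Let $\phi$ be a norm satisfying \eqref{bounds a}. A density $a$ \emph{homogenizes to} $\phi$ if the following two conditions hold as $\e\to0$.
\begin{enumerate}[label=(H\arabic*)]
\item For every $p\in\mathbb Q^n$ and $\delta>0$ there is a bounded Lipschitz function $\chi$ such that $a(x/\e,p+D\chi(x/\e))$ converges weakly-$*$ in $L^\infty$ to a constant not larger than $\phi(p)+\delta$.
\item For every $\xi$ in a countable dense subset of $W$ there is a bounded divergence free field $\zeta$ such that $\zeta(x)\cdot q\leq a(x,q)$ for a.e.\ $x$ and all $q$, and $\zeta(x/\e)$ converges weakly-$*$ to $\xi$.
\end{enumerate}
\end{definition}

The next lemma is a standard application of convex duality; compare \cite{JKO,CT}.

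\begin{lemma}\label{le:ergodic}
Under \eqref{ellipticity} and \eqref{media}, the density \eqref{density} homogenizes, almost surely in the random case, to a deterministic norm $\phi$. In the periodic case $\phi$ is given by \eqref{cell}.
\end{lemma}

\begin{proof}
In the random case write $a(x,p,\omega)=A(\tau_x\omega,p)$. Let $\mathcal S$ be the linear span of the random variables $\psi(\omega)=\int\eta(y)F(\tau_y\omega)\dy$, where $F$ is bounded and $\eta\in C_c^\infty(\Rn)$. The realizations $x\mapsto\psi(\tau_x\omega)$ are bounded, smooth and Lipschitz. Their gradient at $x=0$ is $D\psi(\omega)=-\int D\eta(y)F(\tau_y\omega)\dy$, and $\E D\psi=0$. Set
\[
\phi(p):=\inf_{\psi\in\mathcal S}\E\,A(\cdot,p+D\psi).
\]
This is a norm, and it satisfies \eqref{bounds a} by Jensen's inequality. By the ergodic theorem \cite[Chapter~7]{JKO}, for every bounded $F$ the functions $F(\tau_{x/\e}\omega)$ almost surely converge weakly-$*$ to $\E F$. This gives (H1), with $\chi$ a realization of a nearly optimal $\psi$.

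Let $\xi\in W$. The linear functional $p+D\psi\mapsto\xi\cdot p$ is well defined, since $p=\E(p+D\psi)$. It is dominated by the sublinear functional $Y\mapsto\E A(\cdot,Y)$ on integrable random vectors. The Hahn--Banach theorem provides a bounded random vector $Z$ with
\[
Z\cdot q\leq A(\cdot,q)\ \text{ for all }q\text{ a.s.},\qquad \E Z=\xi,\qquad\E[Z\cdot D\psi]=0\ \text{ for }\psi\in\mathcal S.
\]
By stationarity, the last condition reads $\E\big[F(\omega)\int Z(\tau_{-y}\omega)\cdot D\eta(y)\dy\big]=0$ for all $F$ and $\eta$. Hence $\zeta(x):=Z(\tau_x\omega)$ is almost surely divergence free, and (H2) follows from the ergodic theorem. Only countably many $p$, $\delta$ and $\xi$ are needed, so a single null set suffices.

In the periodic case the same proof applies on $\Tn$ with $\mathcal S=C^\infty(\Tn)$, and there is no exceptional set.
\end{proof}

For $f\in BV_{loc}\cap L^\infty_{loc}(\Rn)$, let $\nu_f$ be the gradient in $x$ of the function $(t,x)\mapsto\one_{\{f(x)>t\}}$. It is a vector measure on $\R\times\Rn$, and we set $m_f:=\phi(\nu_f)$. We use three consequences of the coarea formula \cite{AFP}:
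\begin{itemize}
\item for $F\in C^1(\R)$, the $x$-marginal of $F'(t)\nu_f$ is $D(F(f))$;
\item the $x$-marginal of $m_f$ is $\phi(Df)$;
\item if $f$ is locally Lipschitz, then $\int k\,dm_f=\int k(f(x),x)\phi(Df)\dx$ for $k\geq0$.
\end{itemize}

\begin{lemma}\label{le:limits}
Let $a$ homogenize to $\phi$, and let $\e_j\to0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $f_j$ be locally Lipschitz and bounded in $BV_{loc}\cap L^\infty_{loc}(\Rn)$, with $f_j\to f$ a.e. If $k(t,x)\geq0$ is continuous and vanishes for large $|x|$, then
\[
\int k\,dm_f\leq\liminf_{j\to\infty}\int k(f_j,x)\,a^{\e_j}(x,Df_j)\dx .
\]
\item Let $\sigma_j$ be divergence free fields in an open set $O$ with $\sigma_j\cdot q\leq w_j\,a^{\e_j}(x,q)$ for all $q$. Suppose that the functions $w_j\geq0$ are uniformly bounded, that $w_j\to w$ a.e., and that $\sigma_j\to\sigma$ weakly-$*$. Then $\rho(\sigma)\leq w$ a.e.\ in $O$.
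\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\mu_j$ be the image of the measure $a^{\e_j}(x,Df_j)\dx$ under $x\mapsto(f_j(x),x)$. Along a subsequence that realizes the lower limit, $\mu_j$ converges weakly-$*$ to some $\mu$. It suffices to show that $\mu\geq m_f$.

Take $\xi,\zeta$ from (H2) and write $\zeta_j=\zeta(\cdot/\e_j)$. Let $0\leq h\in C^1_c(\R\times\Rn)$ and $\hat h(s,x)=\int_{-\infty}^sh(t,x)\,dt$. Since $\zeta_j$ is divergence free,
\[
\int h\,d\mu_j\geq\int h(f_j,x)\,\zeta_j\cdot Df_j\dx=-\int\zeta_j\cdot D_x\hat h(f_j,x)\dx .
\]
The right-hand side converges to $-\int\xi\cdot D_x\hat h(f,x)\dx=\int h\,\xi\cdot d\nu_f$. Thus $\mu\geq\xi\cdot\nu_f$ for a countable dense set of $\xi\in W$. The Radon--Nikodym density of $\mu$ with respect to $|\nu_f|$ is therefore at least $\phi(d\nu_f/d|\nu_f|)$, and $\mu\geq m_f$.

(ii) Take $p,\delta,\chi$ from (H1) and $0\leq\eta\in C_c^1(O)$. Testing $\dv\sigma_j=0$ with $\e_j\eta\,\chi(\cdot/\e_j)$, we get
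\begin{align*}
\int\eta\,\sigma_j\cdot p\dx&=\int\eta\,\sigma_j\cdot\big(p+D\chi(x/\e_j)\big)\dx+O(\e_j)\\
&\leq\int\eta\,w_j\,a\big(x/\e_j,p+D\chi(x/\e_j)\big)\dx+O(\e_j).
\end{align*}
In the limit, $\int\eta\,\sigma\cdot p\leq(\phi(p)+\delta)\int\eta w$. Hence $\sigma\cdot p\leq w\phi(p)$ a.e.\ for all $p\in\mathbb Q^n$.
\end{proof}

\subsection{The limit problem}
In the limit, the identity \eqref{identity} becomes an inequality. We take this inequality as the definition of a solution.

\begin{definition}\label{def:calibrated}
Let $K$ be an initial set. A nonnegative function $u\in BV_{loc}(\Rn)$ is a \emph{calibrated solution} of \eqref{limit} from $K$ if:
\begin{enumerate}[label=(\alph*)]
\item $u=0$ a.e.\ on $K$, and $u-(n-1)\log(1+|x|)\in L^\infty(\Rn)$;
\item there is a measurable field $z$ with $\rho(z)\leq1$ such that
\begin{equation}\label{entropy}
\int(H+H_s)\,dm_u+\int z\cdot D_xH(u(x),x)\dx\leq0
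\end{equation}
for every $H(s,x)\in C^1(\R\times\Rn)$ that vanishes for large $|x|$ and satisfies $H+H_s\geq0$ and $H(0,\cdot)=0$ on $K$.
\end{enumerate}
\end{definition}

\begin{remark}\label{re:weak is calibrated}
By \eqref{identity} and \eqref{log growth}, every weak solution for $(\phi,K)$ is a calibrated solution from $K$. An example is the expanding Wulff shape
\begin{equation}\label{wulff solution}
U_{y,r}(x):=(n-1)\Big(\log\frac{\rho(x-y)}r\Big)_+,\qquad K=y+W_r .
\end{equation}
Indeed, outside $K$ the field $z=(x-y)/\rho(x-y)$ satisfies $\rho(z)=1$ and $\dv z=z\cdot DU_{y,r}=\phi(DU_{y,r})$. Then \eqref{variational} follows from $\phi(Dv)\geq z\cdot Dv$ by an integration by parts.
\end{remark}

The normalized function \eqref{w} that corresponds to a Wulff shape expanding from the origin is
\[
V(x):=\frac1{n|W|\rho(x)^{n-1}}.
\]
We denote its value on $\partial W_R$ by $k_R:=(n|W|R^{n-1})^{-1}$. A direct computation gives
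\begin{equation}\label{V}
\int_{W_R}V\dx=R,\qquad n|W|^{1/n}\,|\{V\geq k\}|^{1/n'}=\frac1k .
\end{equation}

\section{Uniform convergence of the rescaled solutions}\label{sec:blowdown}

In this section we let the initial set shrink to a point while the medium homogenizes. No relation between the two scales is required.

\begin{theorem}\label{th:blowdown}
Let $a$ homogenize to $\phi$. Let $u_j$ be weak solutions for $(a^{\e_j},K_j)$, where $K_j\subset B_{d_j}$ and $\e_j,d_j\to0$. Then the functions $w_j$ defined by \eqref{w} converge to $V$ locally uniformly in $\Rn\setminus\{0\}$.
\end{theorem}

\subsection{A rearrangement identity}
Let $w\geq0$ be a function with $(w-k)_+\in L^1(\Rn)$ for all $k>0$. We measure its deviation from $V$ at the radius $R$ by
\begin{equation}\label{defect}
\mathcal D_w(R):=\int_{W_R}(k_R-w)_+\dx+\int_{\Rn\setminus W_R}(w-k_R)_+\dx\geq0 .
\end{equation}

\begin{lemma}\label{le:defect}
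For every $R>0$,
\begin{equation}\label{defect identity}
\mathcal D_w(R)=\int_{k_R}^\infty\big(|\{w\geq k\}|-|\{V\geq k\}|\big)\,dk+\Big(R-\int_{W_R}w\dx\Big).
\end{equation}
\end{lemma}

\begin{proof}
Since $(k_R-w)_+=(w-k_R)_+-(w-k_R)$, we have
\[
\mathcal D_w(R)=\int_{k_R}^\infty|\{w\geq k\}|\,dk+k_R|W_R|-\int_{W_R}w\dx.
\]
Subtract the same formula for $V$, and use $\mathcal D_V(R)=0$ and \eqref{V}.
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem~\ref{th:blowdown}]
Let $Q_j,w_j,\sigma_j$ be as in \eqref{w}, and let $U_j:=-\log w_j=u_j+\log Q_j$. By Lemma~\ref{le:growth}, $U_j$ is bounded in $BV\cap L^\infty$ on every annulus centered at the origin. Passing to a subsequence, we may assume that $w_j\to w$ a.e., where $c|x|^{1-n}\leq w\leq C|x|^{1-n}$, and that $\sigma_j\to\sigma$ weakly-$*$ on every such annulus. We show that both terms in \eqref{defect identity} are nonpositive for $w$.

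Fix $t\in\R$ and $\tau>0$, and let $f_j:=\min(1,(t+\tau-U_j)_+/\tau)$. By \eqref{two-sided} these functions are supported in a fixed ball. By \eqref{area},
\[
\int a^{\e_j}(x,Df_j)\dx\leq\frac{e^{t+\tau}-e^t}\tau\leq e^{t+\tau}.
\]
Their limit $f$ equals $1$ on $\{w\geq e^{-t}\}$. Lemma~\ref{le:limits}(i) and \eqref{wulff} give
\[
n|W|^{1/n}|\{w\geq e^{-t}\}|^{1/n'}\leq\int\phi(Df)\leq e^{t+\tau}.
\]
Letting $\tau\to0$ and comparing with \eqref{V}, we get $|\{w\geq k\}|\leq|\{V\geq k\}|$ for all $k>0$.

Next let $0<s<R$. For large $j$ we have $K_j\subset W_s$, so \eqref{flux} applies to $\min((R-\rho)_+,R-s)$. It gives $\int_{W_R\setminus W_s}\sigma_j\cdot D\rho=R-s$, and the same holds for $\sigma$. By Lemma~\ref{le:limits}(ii), $\sigma\cdot D\rho\leq\rho(\sigma)\phi(D\rho)\leq w$. Letting $s\to0$, we obtain $\int_{W_R}w\geq R$.

Hence $\mathcal D_w(R)=0$ for every $R$. This means that $w\geq k_R$ a.e.\ in $W_R$ and $w\leq k_R$ a.e.\ outside $W_R$. Using all rational $R$, we conclude that $w=V$ a.e. By Lemma~\ref{le:uniform}(a) the convergence is locally uniform in $\Rn\setminus\{0\}$. Since the limit does not depend on the subsequence, the whole sequence converges.
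\end{proof}

\begin{cor}\label{co:far field}
Let $a$ homogenize to $\phi$ and let $K$ be an initial set. For $0<\e\leq1$ let $u^\e$ be a weak solution for $(a^\e,K)$, and let $Q^\e:=\Cp_{a^\e}(K)$. Then
\[
\lim_{R\to\infty}\ \sup_{0<\e\leq1}\ \sup_{|x|\geq R}\Big|u^\e(x)-(n-1)\log\rho(x)-\log\frac{n|W|}{Q^\e}\Big|=0.
\]
\end{cor}

\begin{proof}
Let $\e_j\leq1$ and $\lambda_j:=|x_j|\to\infty$. Apply Theorem~\ref{th:blowdown} to $u^{\e_j}(\lambda_j\,\cdot)$, which is a weak solution for $(a^{\e_j/\lambda_j},\lambda_j^{-1}K)$. By \eqref{scaling}, the expression inside the absolute value at $(\e_j,x_j)$ equals $\log(V/w_j)$ evaluated at the unit vector $x_j/\lambda_j$. This tends to zero.
\end{proof}

Together with Lemma~\ref{le:ergodic}, the case $\e=1$ proves \eqref{expansion}. Define $r(t)$ by $n|W|r(t)^{n-1}=\Cp_a(K)e^t$. Then \eqref{expansion} says that $u(x)-t=(n-1)\log(\rho(x)/r(t))+o(1)$. Consequently, for every $\delta\in(0,1)$ and all large $t$,
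\[
W_{(1-\delta)r(t)}\subset\{u<t\}\subset W_{(1+\delta)r(t)}.
\]
This gives the convergence of the fronts in Theorem~\ref{th:shape}.

\section{Rate of convergence in periodic media}\label{sec:rate}

In this section $a$ is a $\mathbb Z^n$-periodic density, $\phi$ is given by \eqref{cell}, and $u$ is a weak solution for $(a,K)$ with $K\subset B_d$. Constants may also depend on $K$. The following result completes the proof of Theorem~\ref{th:shape}.

\begin{theorem}\label{th:rate}
For all sufficiently large $|x|$ we have $|\log(w(x)/V(x))|\leq C|x|^{-1/(2n+2)}$.
\end{theorem}

We estimate the two terms of \eqref{defect identity} by mollifying at an intermediate scale $\ell$.

\subsection{The volume of the level sets}
The first lemma is a quantitative form of the asymptotic isoperimetric inequality for periodic metrics; compare \cite{Pa}.

\begin{lemma}\label{le:volume rate}
For all $r>0$ we have $|\{w\geq k_r\}|\leq|W_r|+Cr^{n-1/2}$.
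\end{lemma}

\begin{proof}
Let $f$ be Lipschitz with compact support, let $P:=\int a(x,Df)\dx$, and let $\ell>0$. We claim that
\begin{equation}\label{mollified area}
\int\phi(Df_\ell)\dx\leq(1+C/\ell)P .
\end{equation}
Fix $x$, let $\eta(y):=J_\ell(x-y)$, and consider the periodic field $X(y):=\sum_{m\in\mathbb Z^n}(\eta Df)(y+m)$. Its mean is $Df_\ell(x)$. The functions $S_{ij}:=D_jX_i-D_iX_j$ are the periodizations of $D_j\eta\,D_if-D_i\eta\,D_jf$. Therefore $\|S\|_{L^1(\Tn)}\leq C\int|D\eta||Df|$.

Since $\Delta X_i=D_i\dv X+\sum_jD_jS_{ij}$, we can write
\[
X=Df_\ell(x)+D\chi+Y,\qquad\chi=\Delta^{-1}\dv X\in H^1(\Tn),\quad Y_i=\sum_jD_j\Delta^{-1}S_{ij}.
\]
The gradient of the Green function of $\Tn$ is integrable, so $\|Y\|_{L^1}\leq C\|S\|_{L^1}$. By approximation we may use $\chi$ in \eqref{cell}. The subadditivity of $a(y,\cdot)$ then gives
\[
\phi(Df_\ell(x))\leq\int_{\Tn}a(y,X)\dy+\beta\|Y\|_{L^1}\leq\int\eta\,a(y,Df)\dy+C\int|D\eta||Df|\dy .
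\]
Integrating in $x$ proves \eqref{mollified area}.

Suppose also that $0\leq f\leq1$. On $\{f=1\}$ we have $f_\ell^{n'}\geq1-n'|f-f_\ell|$, and $\|f-f_\ell\|_{L^1}\leq C\ell P$. With \eqref{wulff} and \eqref{mollified area}, this gives
\begin{equation}\label{isoperimetric}
|\{f=1\}|\leq\Big(\frac{(1+C/\ell)P}{n|W|^{1/n}}\Big)^{n'}+C\ell P .
\end{equation}

If $k_r>1/Q$, the set $\{w\geq k_r\}$ is empty. Otherwise $r\geq c$, and $k_r=e^{-t}/Q$ for some $t\geq0$. Take $f=\min(1,(t+\tau-u)_+/\tau)$, so that $\{f=1\}=\{w\geq k_r\}$. By \eqref{area}, $P\to Qe^t=n|W|r^{n-1}$ as $\tau\to0$. The lemma follows from \eqref{isoperimetric} with $\ell=r^{1/2}$.
\end{proof}

\subsection{The flux}

\begin{lemma}\label{le:flux rate}
For all sufficiently large $R$ we have $\int_{W_R}w\dx\geq R-CR^{1/2}$.
\end{lemma}

\begin{proof}
For a continuous $f\geq0$ let $f^\sharp(x):=\max\{f(y):|y-x|\leq\sqrt n\}$. If $b\geq0$ is periodic, then
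\begin{equation}\label{sharp}
\int fb\dy=\int\int_{x+[0,1]^n}fb\dy\dx\leq\Big(\int_{\Tn}b\dy\Big)\int f^\sharp\dx .
\end{equation}
Let $\ell=R^{1/2}$, with $R$ so large that $\ell\geq\max(d,\sqrt n)$ and $s:=8\ell/\alpha<R$.

\textit{Step 1.} We show that
\begin{equation}\label{mollified flux}
\rho(\sigma_\ell(x))\leq(J_\ell*w^\sharp)(x)+C\ell^{-1}|x|^{1-n}\quad\text{for }|x|\geq8\ell .
\end{equation}
Let $\eta(y):=J_\ell(x-y)$. Both $\eta^\sharp-\eta$ and $|D\eta|^\sharp$ are at most $C\ell^{-n-1}\one_{B_{2\ell}(x)}$. By \eqref{two-sided}, $w^\sharp\leq C|x|^{1-n}$ in $B_{2\ell}(x)$.

Let $|p|=1$ and $0<\delta<1$. Choose $\chi\in C^\infty(\Tn)$ of mean zero with $\int_{\Tn}a(y,p+D\chi)\leq\phi(p)+\delta$. By the Poincar\'e inequality, $\|\chi\|_{L^1(\Tn)}\leq C$. We use \eqref{flux} for $\eta\chi$ and then \eqref{sharp}:
\begin{align*}
p\cdot\sigma_\ell(x)&=\int\eta\,\sigma\cdot(p+D\chi)\dy+\int\chi\,\sigma\cdot D\eta\dy\\
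&\leq\int\eta w\,a(y,p+D\chi)\dy+\beta\int w|D\eta||\chi|\dy\\
&\leq(\phi(p)+\delta)\int\eta^\sharp w^\sharp\dy+C\int|D\eta|^\sharp w^\sharp\dy\\
&\leq(\phi(p)+\delta)(J_\ell*w^\sharp)(x)+C\ell^{-1}|x|^{1-n}.
\end{align*}
Let $\delta\to0$, divide by $\phi(p)$ and take the supremum over $p$. This gives \eqref{mollified flux}.

\textit{Step 2.} We show that
\begin{equation}\label{oscillation}
\int_{W_{2R}}(w^\sharp-w)\dx\leq C\log R .
\end{equation}
Let $|x|\geq2d+4\sqrt n$ and $B:=B_{2\sqrt n}(x)$. Then $B\cap K=\emptyset$, and the oscillation of $u$ in $B$ is at most $C$ by \eqref{log growth}. Let $t$ lie strictly between the minimum and the maximum of $u$ on $\overline{B_{\sqrt n}(x)}$. By Lemma~\ref{le:density}, both $\{u<t\}$ and $\{u>t\}$ have measure at least $c$ in $B$. By the relative isoperimetric inequality and the coarea formula, the oscillation of $u$ on $\overline{B_{\sqrt n}(x)}$ is at most $C\int_B|Du|$. Hence
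\[
w^\sharp(x)-w(x)\leq C|x|^{1-n}\int_{B_{2\sqrt n}(x)}|Du|\dy .
\]
By \eqref{BV}, the integral of the right-hand side over a dyadic annulus is at most $C$. Since $w$ is bounded, \eqref{oscillation} follows.

\textit{Step 3.} Let $f:=\min((R-\rho)_+,R-s)$. Since $\rho(x)\leq|x|/\alpha$, we have $K+B_\ell\subset W_s$, and $|x|\geq8\ell$ outside $W_s$. In particular $f_\ell=R-s$ on $K$. By \eqref{flux} and \eqref{mollified flux},
\[
R-s=-\int\sigma\cdot Df_\ell\dx=\int_{W_R\setminus W_s}\sigma_\ell\cdot D\rho\dx\leq\int_{W_{R+\ell/\alpha}}w^\sharp\dx+\frac{CR}\ell .
\]
By \eqref{two-sided}, the integral of $w$ over $W_{R+\ell/\alpha}\setminus W_R$ is at most $C\ell$. Together with \eqref{oscillation}, this proves the lemma.
\end{proof}

\subsection{The pointwise estimate}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
We substitute $k=k_r$ in \eqref{defect identity}. Since $|dk_r/dr|\leq Cr^{-n}$, Lemmas~\ref{le:volume rate} and~\ref{le:flux rate} give, for large $R$,
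\begin{equation}\label{defect rate}
\mathcal D_w(R)\leq C\int_0^Rr^{-1/2}\,dr+CR^{1/2}\leq CR^{1/2}.
\end{equation}
Let $r=\rho(x)$ be large, let $0<s\leq1/4$, and let $B:=B_{\alpha sr}(x)$. Then $(1-s)r<\rho<(1+s)r$ in $B$. Moreover $B\cap K=\emptyset$, and $w\leq Cr^{1-n}$ in $B$.

Suppose that $w(x)>(1+s)k_R$ with $R=(1-s)r$. By Lemma~\ref{le:density}(ii), the same inequality holds on a subset of $B$ of measure at least $c(sr)^n$. As $B$ lies outside $W_R$, \eqref{defect} gives $\mathcal D_w(R)\geq cs^{n+1}r$.

Suppose instead that $w(x)<(1-s)k_R$ with $R=(1+s)r$. Then $B\subset W_R$, and Lemma~\ref{le:density}(i) gives the same lower bound for $\mathcal D_w(R)$.

Both alternatives contradict \eqref{defect rate} when $s=C_1r^{-1/(2n+2)}$ with a large constant $C_1$. For this $s$ we conclude that
\[
(1-s)(1+s)^{1-n}\leq\frac{w(x)}{V(x)}\leq(1+s)(1-s)^{1-n}.\qedhere
\]
\end{proof}

\section{Uniform convergence of the solutions and their fronts}\label{sec:homogenization}

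In this last section we prove Theorem~\ref{th:homogenization}. We assume that $a$ is given by \eqref{density} and homogenizes to $\phi$, and that $K$ is a smooth initial set. We first show that every limit of $u^\e$ is a calibrated solution. We then compare calibrated solutions whose initial sets are strictly separated, and remove the separation by a stability estimate that is uniform in $\e$.

Fix a smooth compactly supported vector field that points strictly outward on $\partial K$. Let $\Phi_s$ be its flow, and let $K_s:=\Phi_s(K)$. These are smooth initial sets, and $K_s\subset\operatorname{int}K_{s'}$ for $s<s'$. Composition with $\Phi_s$ changes $\int\phi(Df)$ by a factor of at most $e^{C|s|}$, where $C$ depends on the vector field. Hence $s\mapsto\Cp_\phi(K_s)$ is continuous.

\subsection{Compactness and stability}

\begin{lemma}\label{le:compactness}
Every sequence $\e_j\to0$ has a subsequence along which $u^{\e_j}$ converges a.e.\ to a calibrated solution from $K$. Moreover, $Q^\e:=\Cp_{a^\e}(K)\to\Cp_\phi(K)$ as $\e\to0$.
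\end{lemma}

\begin{proof}
Write $u_j=u^{\e_j}$, and let $z_j$ be the fields of Lemma~\ref{le:calibration}. By \eqref{BV} and \eqref{log growth}, along a subsequence $u_j\to u$ a.e.\ and $z_j\to z$ weakly-$*$. The limit $u$ is in $BV_{loc}$ and satisfies Definition~\ref{def:calibrated}(a). Lemma~\ref{le:limits}(ii), applied to $e^{-u_j}z_j$ in $\Rn\setminus K$, gives $\rho(z)\leq1$ there, and $z=0$ on $K$. To obtain \eqref{entropy}, we pass to the limit in \eqref{identity}, using Lemma~\ref{le:limits}(i) with $k=H+H_s$.

If $f$ is admissible in \eqref{capacity}, then by \eqref{flux}
\[
Q^{\e_j}=-\int e^{-u_j}z_j\cdot Df\dx\to-\int e^{-u}z\cdot Df\dx\leq\int\phi(Df)\dx .
\]
Thus $Q^0:=\lim Q^{\e_j}\leq\Cp_\phi(K)$.

Conversely, let $f=(1-u/\tau)_+$. By \eqref{area} and Lemma~\ref{le:limits}(i), $\int\phi(Df)\leq e^\tau Q^0$. Given $s>0$, the mollification $f_\delta$ equals $1$ on $K_{-s}$ for small $\delta$, and $\int\phi(Df_\delta)\leq\int\phi(Df)$. Hence $\Cp_\phi(K_{-s})\leq e^\tau Q^0$. Letting $s,\tau\to0$, we get $Q^0=\Cp_\phi(K)$. This limit does not depend on the subsequence.
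\end{proof}

\begin{lemma}\label{le:stability}
Let $b$ be a density. Let $u$ and $v$ be weak solutions for $(b,K)$ and $(b,K')$, where $K\subset K'$, and suppose that $v\leq u$. Then for $T>0$,
\[
\|\min(u,T)-\min(v,T)\|_{L^{2n'}}^2\leq C(1+T)e^T\big(\Cp_b(K')-\Cp_b(K)\big).
\]
\end{lemma}

\begin{proof}
Let $\psi:=\min(u,T)-\min(v,T)$. Then $0\leq\psi\leq T$ and $\psi\in\mathcal T$. Set $\gamma:=(e^T-1)(\Cp_b(K')-\Cp_b(K))$, and let $z$ be the calibration of $u$. We test \eqref{equation} with $\psi$ and use \eqref{area} for both $u$ and $v$. This gives
\[
\int\psi\,b(x,Du)\dx+\int_{\{v<T\}}\big(b(x,Dv)-z\cdot Dv\big)\dx=\gamma .
\]
Both integrands are nonnegative, so each integral is at most $\gamma$. Testing \eqref{equation} with $\psi^2/2$, we get
\[
\int_{\{v<T\}}\psi\,z\cdot Dv\dx=\int_{\{u<T\}}\psi\,b(x,Du)\dx+\frac12\int\psi^2b(x,Du)\dx\leq\Big(1+\frac T2\Big)\gamma .
\]
Therefore $\int_{\{v<T\}}\psi\,b(x,Dv)\leq(1+3T/2)\gamma$, and $\int\psi\,b(x,D\psi)\leq2(1+T)\gamma$. The Sobolev inequality for $\psi^2$ finishes the proof.
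\end{proof}

\subsection{The comparison principle}
As in \cite[Theorem~2.2]{HI}, we use a constant multiple of one solution to obtain a strict inequality.

\begin{prop}\label{pr:comparison}
Let $u$ and $v$ be calibrated solutions from arbitrary initial sets $K^1$ and $K^2$. Suppose that $v\leq M$ a.e.\ in $K^1+B_\delta$ for some $M\geq0$ and $\delta>0$. Then $v\leq u+M$ a.e.\ in $\Rn$.
\end{prop}

\begin{proof}
Fix $\theta\in(0,1)$ and $\kappa\in(1,1/\theta)$. For $s,t\in\R$ let $r=r(s,t):=(\theta(t-M)-s)_+$, and define the $C^1$ functions
\[
h^1(s,t):=-e^{-s}\Big(r^2+\frac\kappa3r^3\Big),\qquad h^2(s,t):=e^{-s}r^2 .
\]
A computation gives
\begin{equation}\label{algebra}
\begin{aligned}
h^1+h^1_s&=e^{-s}(2r+\kappa r^2),&\qquad|h^1_t|&=\theta e^{-s}(2r+\kappa r^2),\\
h^2+h^2_t&=e^{-s}(2\theta r+r^2),&|h^2_s|&=e^{-s}(2r+r^2).
\end{aligned}
\end{equation}
For a function $F(s,t)$, write
\begin{align*}
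I_u[F]&:=\iint J_\delta(x-y)F(s,v(y))\,dm_u(s,x)\dy,\\
I_v[F]&:=\iint J_\delta(x-y)F(u(x),t)\,dm_v(t,y)\dx .
\end{align*}

Let $L(x):=(n-1)\log(1+|x|)$, and choose $C_0$ with $|u-L|,|v-L|\leq C_0$. The measures $m_u$ and $m_v$ are supported in $\{(s,x):|s-L(x)|\leq C_0\}$. Since $\theta<1$, there is $R_0$ such that
\begin{equation}\label{support}
\begin{gathered}
r(s,t)=0\quad\text{whenever}\quad|s-L(x)|\leq C_0,\quad|t-L(y)|\leq C_0,\\
|x-y|\leq\delta\quad\text{and}\quad\max(|x|,|y|)\geq R_0.
\end{gathered}
\end{equation}
In particular, $I_u$ and $I_v$ are finite on the functions in \eqref{algebra}.

Let $0\leq\eta\in C_c^1(\Rn)$ with $\eta=1$ on $B_{R_0}$, and set
\[
H(s,x):=\eta(x)\int J_\delta(x-y)\,h^1(s,v(y))\dy .
\]
We have $H+H_s\geq0$. Also $H(0,x)=0$ for $x\in K^1$, because $v\leq M$ a.e.\ in $B_\delta(x)$. Thus $H$ is admissible in \eqref{entropy} for $u$. By \eqref{support}, the factor $\eta$ has no effect on either term of \eqref{entropy}. The first term equals $I_u[h^1+h^1_s]$. For the second, we move the derivative from $J_\delta$ to $h^1(s,v(\cdot))$ and obtain
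\[
D_xH(u(x),x)=\int J_\delta(x-y)\,h^1_t(u(x),t)\,d\nu_v(t,y).
\]
The field $z$ associated with $u$ satisfies $\rho(z(x))\leq1$, so $|z(x)\cdot\nu_v|\leq m_v$ for a.e.\ fixed $x$. Hence
\begin{equation}\label{first}
I_u[h^1+h^1_s]\leq I_v[|h^1_t|].
\end{equation}

In the same way we use $\eta(y)\int J_\delta(x-y)h^2(u(x),t)\dx$ as a test function of $(t,y)$ for $v$. It vanishes at $t=0$ for every $y$, since $u\geq0$ and $M\geq0$. We get
\begin{equation}\label{second}
I_v[h^2+h^2_t]\leq I_u[|h^2_s|].
\end{equation}
Adding \eqref{first} and \eqref{second} and using \eqref{algebra}, we see that the terms linear in $r$ cancel:
\[
(\kappa-1)\,I_u[e^{-s}r^2]+(1-\theta\kappa)\,I_v[e^{-s}r^2]\leq0 .
\]
Both coefficients are positive, so both integrals vanish.

Consider $\Psi(x,y):=r(u(x),v(y))^3$ on the connected open set $\{|x-y|<\delta\}\subset\R^{2n}$. For fixed $y$, the measure $D_x\Psi(\cdot,y)$ is the $x$-marginal of $-3r(s,v(y))^2\nu_u$. Since $I_u[e^{-s}r^2]=0$ and $J_\delta>0$ in $B_\delta$, it vanishes in $B_\delta(y)$ for a.e.\ $y$. Similarly, $D_y\Psi(x,\cdot)=0$ in $B_\delta(x)$ for a.e.\ $x$. So $\Psi$ is constant, and the constant is zero by \eqref{support}.

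Thus $\theta(v(y)-M)\leq u(x)$ for a.e.\ $(x,y)$ with $|x-y|<\delta$. Averaging around a common Lebesgue point gives $\theta(v-M)\leq u$ a.e. It remains to let $\theta\to1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:homogenization}}

\begin{proof}
\textit{Step 1: uniqueness.}
Let $\e_j\to0$. By Lemma~\ref{le:compactness} and a diagonal argument, along a subsequence the weak solutions for $(a^{\e_j},K_s)$ converge a.e.\ to calibrated solutions $\bar u^s$ from $K_s$, for all $s=\pm1/m$ with $m\in\mathbb N$. Let $v$ be any calibrated solution from $K$. Proposition~\ref{pr:comparison} with $M=0$ gives
\[
\bar u^{1/m}\leq v\leq\bar u^{-1/m}.
\]
By Theorem~\ref{th:existence}, Lemma~\ref{le:stability}, Fatou's lemma and the convergence of the capacities,
\[
\|\min(\bar u^{-1/m},T)-\min(\bar u^{1/m},T)\|^2_{L^{2n'}}\leq C(1+T)e^T\big(\Cp_\phi(K_{1/m})-\Cp_\phi(K_{-1/m})\big).
\]
For every $T$, the right-hand side tends to zero as $m\to\infty$. Hence there is at most one calibrated solution from $K$.

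By Lemma~\ref{le:compactness} such a solution $\bar u$ exists, and every sequence $\e_j\to0$ has a subsequence along which $u^{\e_j}\to\bar u$ a.e. By Remark~\ref{re:weak is calibrated}, any weak solution for $(\phi,K)$ equals $\bar u$.

\textit{Step 2: continuity.}
In this step constants may depend on $K$. Choose $r_0>0$ such that $B_{r_0}(x_0-r_0\nu)\subset K$ for every $x_0\in\partial K$, where $\nu$ is the outer unit normal at $x_0$. Fix $x_0$, and let $\xi$ maximize $\xi\cdot\nu$ over $W$. Set $A:=9\beta^2/r_0$ and, for $0<r\leq\beta/A$,
\[
y:=x_0-Ar^2\nu-r\xi .
\]
Since $W\subset\overline{B_\beta}$, every point of $y+W_r$ has the form $x_0+e$ with $|e|\leq3\beta r$ and $e\cdot\nu\leq-Ar^2$. Then $|e|^2+2r_0\,e\cdot\nu<0$, so $y+W_r\subset B_{r_0}(x_0-r_0\nu)$.

Proposition~\ref{pr:comparison} now gives $\bar u\leq U_{y,r}$, where $U_{y,r}$ is the barrier \eqref{wulff solution}. In $B_{r^2}(x_0)$ we have $\rho(x-y)\leq r+Cr^2$, and therefore $\bar u\leq Cr$ a.e.\ there. Consequently, for small $\delta$,
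\[
\bar u\leq C\delta^{1/2}\quad\text{a.e.\ in }K+B_\delta .
\]
For small $h\in\Rn$, the translate $\bar u(\cdot+h)$ is a calibrated solution from $K-h$. It is at most $C|h|^{1/2}$ a.e.\ in $K+B_{|h|}$. By Proposition~\ref{pr:comparison}, $\bar u(\cdot+h)\leq\bar u+C|h|^{1/2}$ a.e.\ in $\Rn$. Thus $\bar u$ has a representative that is H\"older continuous with exponent $1/2$.

\textit{Step 3: uniform convergence.}
By Steps 1 and 2 and Lemma~\ref{le:uniform}(b), $u^\e\to\bar u$ locally uniformly. Given $\delta>0$, Corollary~\ref{co:far field} provides $R$ such that
\[
\Big|u^\e-(n-1)\log\rho-\log\frac{n|W|}{Q^\e}\Big|\leq\delta\quad\text{outside }B_R,\text{ for all }\e\leq1 .
\]
Since $Q^\e\to\Cp_\phi(K)$, the same inequality holds for $\bar u$ with $\Cp_\phi(K)$ in place of $Q^\e$. Hence $\limsup_{\e\to0}\sup_{\Rn}|u^\e-\bar u|\leq2\delta$, and the convergence is uniform in $\Rn$.

\textit{Step 4: the variational principle.}
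Let $\mu:=\phi(D\bar u)$. Let $v\in C\cap BV_{loc}(\Rn)$ be such that $\psi:=v-\bar u$ has compact support in $\Rn\setminus K$. We claim that
\begin{equation}\label{variational limit}
\int d\big(\phi(Dv)-\phi(D\bar u)\big)+\int(v-\bar u)\,d\phi(D\bar u)\geq0 .
\end{equation}
Let $z$ be the field of Definition~\ref{def:calibrated} for $\bar u$. Using $H=\pm e^{-s}\eta(x)$ in \eqref{entropy}, we see that $e^{-\bar u}z$ is divergence free in $\Rn\setminus K$.

Let $0\leq\eta\in C^1_c(\Rn\setminus K)$, and test this equation with $e^{\bar u_\delta}\eta$. The mollifications $\bar u_\delta$ converge to $\bar u$ uniformly and are bounded in $BV_{loc}$, and $z\cdot D\bar u_\delta\leq\phi(D\bar u_\delta)\leq J_\delta*\mu$. Therefore
\[
-\int z\cdot D\eta\dx=\lim_{\delta\to0}\int\eta\,z\cdot D\bar u_\delta\dx\leq\int\eta\,d\mu .
\]
The choice $H=\eta(x)$ in \eqref{entropy} gives the opposite inequality. So in $\Rn\setminus K$ we have $\dv z=\mu$, and $z\cdot D\bar u_\delta\to\mu$ in the sense of distributions.

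Now take $\eta$ smooth and equal to $1$ near the support of $\psi$. Then
\[
\int\eta\,d\phi(Dv)\geq\lim_{\delta\to0}\int\eta\,z\cdot(D\bar u_\delta+D\psi_\delta)\dx=\int\eta\,d\mu-\int\psi\,d\mu,
\]
which is \eqref{variational limit}.

\textit{Step 5: convergence of the fronts.}
Let $t>0$ satisfy $|\{\bar u=t\}|=0$. This excludes at most countably many $t$. By \eqref{log growth}, the sets $\Gamma^\e:=\partial\{u^\e<t\}$ and $\Gamma:=\partial\{\bar u<t\}$ lie in a fixed ball.

Let $x\in\Gamma$ and $r>0$. For $\delta>0$ and small $\e$ we have $u^\e(x)>t-\delta$. Lemma~\ref{le:density}(i) and the uniform convergence give $|\{\bar u\geq t-2\delta\}\cap B_r(x)|\geq cr^n$. Letting $\delta\to0$, we see that $B_r(x)$ contains a point where $\bar u>t$. It also contains a point where $\bar u<t$. Hence it meets $\Gamma^\e$ for small $\e$. Since $\Gamma$ is compact, $\sup_{x\in\Gamma}\dist(x,\Gamma^\e)\to0$.

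Conversely, let $\e_j\to0$ and $x_j\in\Gamma^{\e_j}$ with $x_j\to x$. Then $\bar u(x)=t$. We apply Lemma~\ref{le:density}(iii) at points of $\{u^{\e_j}<t\}$ close to $x_j$ and pass to the limit. This gives $|\{\bar u\leq t\}\cap B_r(x)|>0$ for every $r>0$. So every neighborhood of $x$ meets $\{\bar u<t\}$, and $x\in\Gamma$. Thus $\sup_{x\in\Gamma^\e}\dist(x,\Gamma)\to0$, which completes the proof.
\end{proof}

\end{document}
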